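\documentclass[10pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\s}{\mathbb S}
\newcommand{\Ll}{\mathbf L}
\newcommand{\Pl}{\mathbf P}
\newcommand{\Qs}{\mathbf Q}
\newcommand{\Qq}{\mathcal Q}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\eps}{\epsilon}
\newcommand{\Wlib}{W_{\mathrm{lib}}}
\newcommand{\Wirr}{W_{\mathrm{irr}}}
\newcommand{\Well}{W_{\mathrm{ell}}}

\begin{document}

\title{Cohomology of moduli spaces of curves of genus three via a two-point sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bergstr\"om's $\s_n$-equivariant count, for $n\le7$, of the smooth $n$-pointed non-hyperelliptic curves of genus $3$ over a finite field. The result is one explicit generating series, valid in every characteristic. Together with the known counts of hyperelliptic curves and of curves of lower genus, it determines the cohomology of $\Mb_{3,n}$ for $n\le5$ and the Euler characteristics of the symplectic local systems of weight at most $7$ on $\M_3$.
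\end{abstract}

\maketitle

\section{Introduction}
Let $\Qq_n\subset\M_{3,n}$ be the moduli space of smooth non-hyperelliptic curves of genus $3$ with $n$ marked points, and put $\Qq=\Qq_0$. In \cite{B}, Bergstr\"om counted the points of $\Qq_n$ over all finite fields, $\s_n$-equivariantly, for $n\le7$. The counts are polynomial. Through the theorem of van den Bogaart--Edixhoven \cite{EB} they lead to the Galois and Hodge structure of the cohomology of $\Mb_{3,n}$ for $n\le5$. In this article we derive all these counts from a closed formula, Theorem~\ref{thm-main}.

The proof in \cite{B} sieves out the plane quartics with one singular point and enumerates the other singular quartics type by type. The hardest types are the irreducible quartics with two or three singularities. They are reached through their normalizations, and the maps that doubly cover a conic must then be removed. This calls on the counts of double covers in \cite{Bhyp}, made separately in odd and even characteristic. For two singularities these counts do not suffice type by type, and further cancellations have to be proved.

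Later work extends the range of $n$ by other means. Canning--Larson \cite{CL} obtain polynomiality by showing that the cohomology is tautological, which does not by itself give the polynomials. Bergstr\"om--Faber \cite{BF} determine the counts for $n\le14$ from their conjectural shape, using a computer census of curves over the fields with at most $25$ elements. The recent enumeration of singular quartics by Zhuang \cite{Z} again proceeds through normalizations.

We keep the sieve of \cite{B} but stop it after two singular points (Section~\ref{sec-sieve}), so that quartics with two singularities are never enumerated. Two observations make this work. First, the quartics singular at one or two given points are the quadratic expressions in the conics through these points. The linear algebra therefore reduces to one lemma on seven points and quadrics (Section~\ref{sec-lin}). Second, a Cremona transformation turns the quartics with three non-collinear singular points into conics, and the sum over these conics factors over the sides of a triangle (Section~\ref{sec-three}). The remaining curves fit in one table (Section~\ref{sec-lib}), except for a smooth cubic with a transversal line (Section~\ref{sec-ell}). For that case we quote the Eichler--Selberg trace formula, where \cite{B} rederives the equivalent count of $\M_{1,n}$. No information on double covers is used in the count of $\Qq_n$.

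The entries of our table, and the treatment of a smooth cubic with a line, are condensed forms of counts in \cite{B}. That such a sieve disposes of most non-reduced curves comes from its relation to the inverse zeta function, see Vakil--Wood \cite{VW}, Wennink \cite{W} and Bergstr\"om--Faber--Payne \cite{BFP}. The series $E(X)$ below is that of Getzler \cite{G}. Dependent sets of points play a similar role for cubics in Kaplan's work \cite{K}.

\section{Cohomology of $\Mb_{3,n}$} \label{sec-stable}
Let $k$ be a field with $q$ elements, $k_j$ its extension of degree $j$, and $F$ the Frobenius. Put $\eta=1$ if $q$ is odd and $\eta=0$ if $q$ is even. Let $p_1,p_2,\dots$ be variables with $\deg p_d=d$. For a permutation $\sigma$, let $p_\sigma$ be the product of the $p_d$ over its cycle lengths $d$. The equivariant counts are recorded by the series
\[
\Qs:=\sum_{n\ge0}\frac1{n!}\sum_{\sigma\in\s_n}\abs{\tilde\Qq_n^{F\sigma}}\,p_\sigma ,
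\]
where $\tilde\Qq_n$ is the coarse moduli space over $\bar k$. Define $\mathbf M_g$ in the same way from the $\M_{g,n}$ with $2g+n>2$, and $\mathbf H_3$ from the hyperelliptic loci. Thus $\mathbf M_3=\Qs+\mathbf H_3$.

\begin{thm} \label{thm-stable}
For $n\le5$ the ($\ell$-adic or Betti) cohomology of $\Mb_{3,n}$ vanishes in odd degrees, and in degree $2i$ it is a sum of copies of $\mathbb Q_\ell(-i)$, respectively $\mathbb Q(-i)$. Its $\s_n$-equivariant Poincar\'e polynomial, with $q^i$ marking degree $2i$, is the part of degree $n$ of the coefficient of $\hbar^2$ in
\[
\mathrm{Log}\Bigl(\exp(\Delta)\,\mathrm{Exp}\sum_{g\le3}\hbar^{g-1}\mathbf M_g\Bigr),\qquad
\Delta=\sum_{d\ge1}\hbar^d\Bigl(\frac d2\frac{\partial^2}{\partial p_d^2}+\frac{\partial}{\partial p_{2d}}\Bigr).
\]
Here $\mathrm{Exp}$ and $\mathrm{Log}$ are plethystic, and $\Qs$ is given by Theorem~\ref{thm-main}. The part of degree $n$ of $\mathbf M_3$ is the equivariant Galois and Hodge Euler characteristic of $\M_{3,n}$, with $q$ read as the Tate class.
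\end{thm}
\begin{proof}
By \cite[Theorem 3.4]{BT} and \cite[Theorem 8.13]{GK}, these conclusions hold provided that the equivariant counts of $\M_{g,m}$ are polynomial for $g\le3$ and $m\le n+6-2g$. The polynomials are found in \cite{KL} for genus $0$, in \cite{G} for genus $1$, and in \cite{Bhyp} for genus $2$ and for $\mathbf H_3$. Theorem~\ref{thm-main} supplies $\Qs$.
\end{proof}

This deduction is the one made in \cite{B}. The expanded polynomials are printed in \cite[Theorems 2.1--2.4]{B}, and we have not repeated that expansion.

\section{Local systems on $\Qq$ and $\M_3$} \label{sec-loc}
For $\lambda=(\lambda_1\ge\lambda_2\ge\lambda_3\ge0)$, let $\mathbb V_\lambda$ be the irreducible symplectic local system of weight $\abs\lambda$ formed from the first cohomology of the universal curve. Let $e_\lambda$ be the trace of $F$ on the compactly supported Euler characteristic $\mathbf e_c(\Qq\otimes\bar k,\mathbb V_\lambda)$. Knowing the $e_\lambda$ for $\abs\lambda\le7$ is equivalent to knowing $\Qs$ up to degree $7$, see \cite{G}.

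\begin{thm} \label{thm-loc}
For every finite field, the $e_\lambda$ with $\abs\lambda\le7$ are as follows.
{\small
\[
\begin{array}{|l|l||l|l|}
\hline
\lambda&e_\lambda&\lambda&e_\lambda\\ \hline
(0,0,0)&q^6+1&(6,0,0)&-q^3+q+3+\eta\\
(1,0,0)&0&(5,1,0)&-2q^2+2q+1\\
(2,0,0)&1&(4,2,0)&-2q^3+2q+2+\eta\\
(1,1,0)&-q^5&(4,1,1)&q^4-q^3-q^2\\
(3,0,0)&0&(3,3,0)&q^5+q\\
(2,1,0)&q^6-q^2&(3,2,1)&-q^3+q\\
(1,1,1)&-q^7-q^2+q+1&(2,2,2)&q^2+q+1+\eta\\
(4,0,0)&-q^2+2&(7,0,0)&-q^3-q^2\\
(3,1,0)&q^4-q^2&(6,1,0)&-3q^3+5q+2\\
(2,2,0)&1&(5,2,0)&2q^5-q^4-4q^3+2q^2+4q+1\\
(2,1,1)&-q^5+q^4+q^3&(5,1,1)&q^5-q^4-2q^3+4q^2+6q+2\\
(5,0,0)&0&(4,3,0)&q^5-2q^4-3q^3+2q^2+3q+1\\
(4,1,0)&q^4-q^3-q^2+2q+1&(4,2,1)&-q^7+2q^5-2q^4-3q^3+3q^2+3q\\
(3,2,0)&-q^6+q^4-2q^3-q^2+q&(3,3,1)&q^8+q^5-2q^4-2q^3+2q^2+3q+1\\
(3,1,1)&-2q^3+3q+1&(3,2,2)&-q^7+q^6+2q^5-q^4-q^3\\
(2,2,1)&q^5-q^3&&\\ \hline
\end{array}
\]}
\end{thm}
\begin{proof}
Let $\chi_\lambda(C)$ be the trace of $F$ on the stalk of $\mathbb V_\lambda$ at $C$. The trace formula gives $e_\lambda=\sum_C\chi_\lambda(C)/\abs{\Aut_kC}$. The Cauchy identity for $\mathrm{Sp}_6$ (see \cite{S}) reads
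\[
\sum_\lambda\chi_\lambda(C)\,s_\lambda(t_1,t_2,t_3)=\prod_{i<j}(1-qt_it_j)\prod_i\det\bigl(1-t_iF\mid H^1(C_{\bar k})\bigr)^{-1},
\]
where the $s_\lambda$ are Schur polynomials. The substitution $1+p_d=\prod_{i=1}^3(1-t_i^d)$ turns the series $E(C)$ of Definition~\ref{dfn-E} into the product of inverse zeta functions $\prod_iZ(C,t_i)^{-1}$. After this substitution, Lemma~\ref{lem-forms} therefore gives
\begin{equation} \label{eq-loc}
\sum_\lambda e_\lambda\,s_\lambda(t_1,t_2,t_3)=\frac{\prod_{i<j}(1-qt_it_j)}{\prod_i(1-t_i)(1-qt_i)}\;\Qs .
\end{equation}
Insert Theorem~\ref{thm-main} and compare coefficients up to degree $7$.
\end{proof}

The last step is a mechanical expansion of explicit series, which we display for two entries in Example~\ref{exa-sym}. The values in weights $6$ and $7$ agree with \cite[Theorems 3.1 and 3.3]{B}.

To pass to $\M_3$, add the hyperelliptic traces of \cite{Bhyp}, which vanish in odd weight. Replacing $q$ by $\mathbb Q_\ell(-1)$ in the sum, with $\eta=1$, gives $\mathbf e_c(\M_3\otimes\bar{\mathbb Q},\mathbb V_\lambda)$ as a virtual Galois module. Indeed, as noted in \cite{B}, the two sides have the same Frobenius traces at almost all primes by constructibility and base change, and Chebotarev's theorem applies.

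\section{Preliminaries}
\begin{ntn}
A \emph{$k$-set} is a finite set $A$ with a permutation $F$, or equivalently a reduced finite $k$-scheme. We write $\abs A$ for its number of geometric points, $\eps_A$ for the sign of $F$, and $p_A$ for $p_F$. If $\abs A=2$ we put $\tau_A:=q-\eps_A$. A \emph{$k$-subset} of a variety is a finite $F$-stable set of geometric points.

The symbol $\int$ denotes a sum over isomorphism classes, each weighted by the inverse of its number of automorphisms. For instance, $\int_{\abs A=n}$ is the average over $F\in\s_n$.
\end{ntn}

\begin{dfn} \label{dfn-E}
The \emph{class} of a variety $X$ over $k$ is the sequence of the numbers $N_j(X):=\abs{X(k_j)}$. Classes are added, subtracted and multiplied termwise. We write $1$, $\Ll$ and $\Pl=\Ll+1$ for the classes of a point, the affine line and the projective line. Let $\pi_d(X):=\frac1d\sum_{j\mid d}\mu(d/j)N_j(X)$, which for a variety is the number of closed points of degree $d$, and put
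\[
E(X):=\prod_{d\ge1}(1+p_d)^{\pi_d(X)} .
\]
If $E_n(X)$ is the part of degree $n$ of this series, put also
\[
I(X):=\sum_{n\ge0}q^{-n}E_n(X),\qquad R_m(X):=\frac1{I(X)}\sum_{n>m}(q^{-m}-q^{-n})E_n(X).
\]
\end{dfn}

Both $E$ and $I$ take sums to products. For a variety, $E(X)$ is the sum of $p_P$ over its $k$-subsets $P$. The number of $F$-equivariant injections of a $k$-set $A$ into $X$ is
\[
\iota(A,X):=\prod_{d\ge1}\ \prod_{0\le i<\pi_d(A)}d\,\bigl(\pi_d(X)-i\bigr),
\]
so $X$ has $\iota(A,X)/\abs{\Aut A}$ $k$-subsets isomorphic to $A$. We abbreviate
\[
m(A):=\frac{\iota(A,\Pl)}{q^3-q},\qquad \gamma:=\abs{\mathrm{GL}_3(k)}=q^3(q-1)(q^2-1)(q^3-1).
\]

\section{Equivariant counts and quartic forms}
For a ternary quartic form $f$ over $k$, let $C_f\subset\mathbb P^2$ be its zero set and $\Sigma_f$ the set where it vanishes to order at least $2$. We allow $f=0$, for which $C_f=\Sigma_f=\mathbb P^2$. Irreducibility and components are always understood over $\bar k$.

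\begin{lem} \label{lem-forms}
We have $\Qs=\int_{C\in\Qq(k)}E(C)=\gamma^{-1}\sum_{f:\,\Sigma_f=\emptyset}E(C_f)$.
\end{lem}
\begin{proof}
Let $A$ be the $k$-set defined by $\sigma^{-1}$. A fixed point of $F\sigma$ descends to a curve over $k$ with an equivariant injection of $A$. The $k$-forms of this object have total weight $1$, see \cite[Lemma 10.7.5]{KS}. Hence $\abs{\tilde\Qq_n^{F\sigma}}=\int_C\iota(A,C)$, which gives the first equality. The canonical embedding identifies $\Qq(k)$ with the groupoid of smooth plane quartics under $\mathrm{PGL}_3(k)$. Each quartic has $q-1$ equations, which gives the second equality.
\end{proof}

\section{The two-point sieve} \label{sec-sieve}
\begin{dfn}
For a variety $X$, summing over its $k$-subsets of size at most $2$, put
\[
\omega(X):=\sum_{S\subset X,\ \abs S\le2}(-1)^{\abs S}\eps_S=1-N_1(X)+\tfrac12\bigl(N_1(X)^2-N_2(X)\bigr).
\]
For a $k$-subset $S$ of $\mathbb P^2$, let $L_S$ be the vector space of quartic forms with $S\subset\Sigma_f$, and put $T_S:=\sum_{f\in L_S}E(C_f)$. We write $T_0$, $T_1$, $T_2^+$, $T_2^-$ for $T_S$ when $S$ is empty, one point, two rational points, or two conjugate points.
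\end{dfn}

Note that $\omega(\emptyset)=1$, while $\omega(X)=0$ if $X$ is one point, two points, a line or a smooth conic. We split the sum $\gamma^{-1}\sum\omega(\Sigma_f)E(C_f)$ over the forms with $\Sigma_f\ne\emptyset$ into three parts:
\begin{itemize}
\item[$\star$] $\Wirr$, from the irreducible quartics;
\item[$\star$] $\Well$, from the unions of a smooth cubic and a line;
\item[$\star$] $\Wlib$, from all other forms.
\end{itemize}

\begin{thm} \label{thm-main}
For every finite field,
\[
\Qs=\frac1\gamma\Bigl(T_0-(q^2+q+1)\,T_1+\binom{q^2+q+1}2T_2^+-\frac{q^4-q}2\,T_2^-\Bigr)-\Wlib-\Wirr-\Well .
\]
Up to degree $7$, the terms on the right are given explicitly by Lemmas~\ref{lem-T}, \ref{lem-lib}, \ref{lem-irr} and~\ref{lem-ell}. In particular, for $n\le7$ and $\sigma\in\s_n$, the number $\abs{\tilde\Qq_n^{F\sigma}}$ is a polynomial in $q$ and $\eta$. It does not involve $\eta$ if $n\le5$.
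\end{thm}
\begin{proof}
The expression in parentheses is $\sum_{\abs S\le2}(-1)^{\abs S}\eps_ST_S=\sum_f\omega(\Sigma_f)E(C_f)$. The formula thus follows from Lemma~\ref{lem-forms}.

For each value of $\eta$, the four lemmas express $\abs{\tilde\Qq_n^{F\sigma}}$ as an element of $\mathbb Q(q)$. It takes integer values at infinitely many integers, so it is a polynomial. The only term containing $\eta$ occurs in Lemma~\ref{lem-irr}, and it begins in degree $6$.
\end{proof}

The rest of the article proves the four lemmas.

\section{Lines, conics and singular cubics} \label{sec-lib}
In Table~\ref{tab-lib}, conics are smooth and cubics are irreducible. The data are $k$-sets, with $\abs B=\abs{B'}=2$ and $\abs J\in\{1,2\}$. The symbol $A\to B$ stands for an equivariant map whose fibres have one or two elements. For $\abs A=4$, we let $\binom A2$ be the $k$-set of the six pairs in $A$, and $A^*$ the $k$-set of the three partitions of $A$ into two pairs. In row 9 we put $A:=1+B'$.

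\begin{table}[htbp]
\caption{The terms of $\Wlib$} \label{tab-lib}
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|r|l|l|l|l|l|}
\hline
&Description&Data&$C$&$\Sigma$&$M$\\ \hline
1&the zero form&none&$\mathbb P^2$&$\mathbb P^2$&$1/\gamma$\\
2&two double lines&$B$&$1+B\Ll$&$1+B\Ll$&$1/(q^2(q-1)\tau_B)$\\
3&triangle with one side doubled&$B$&$\Pl+1+B(\Ll-1)$&$\Pl+1$&$1/((q-1)\tau_B)$\\
4&four lines, exactly three concurrent&$\abs A=3$&$\Pl+1+A(\Ll-1)$&$1+A$&$1/(q-1)$\\
5&four lines, no three concurrent&$\abs A=4$&$A(\Pl+1-A)+\binom A2$&$\binom A2$&$1$\\
6&conic, two secants meeting on it&$B$&$\Pl+B(\Ll-1)$&$1+B$&$1$\\
7&conic, two lines meeting off it&$A\to B$&$\Pl+1+B\Ll-A$&$1+A$&$m(A)$\\
8&two conics, four common points&$B$, $\abs A=4$&$A+B(\Pl-A)$&$A$&$\iota(B,\Pl-A^*)$\\
9&two conics, three common points&$B$, $B'$&$A+B(\Pl-A)$&$A$&$\tau_B-1$\\
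10&singular cubic, transversal line&$J$, $\abs A=3$&$2\Pl+1-J-A$&$1+A$&$m(J+A)$\\
11&singular cubic, simple tangent&$J$&$2\Pl-1-J$&$3$&$m(J+2)$\\ \hline
\end{tabular}
\end{table}

\begin{lem} \label{lem-lib}
The series $\Wlib$ is the sum, over the rows of Table~\ref{tab-lib}, of $\int_{\mathrm{data}}M\,\omega(\Sigma)\,E(C)$.
\end{lem}
\begin{proof}
A non-reduced quartic outside rows 2 and 3 has a line or a smooth conic as its singular set, so it contributes nothing. The singular points of a reduced reducible quartic are the points where components meet, together with the singular point of a cubic component, if there is one. Rows 4--11 list the cases with no smooth cubic component and at least three such points. In rows 10 and 11 the line meets the cubic in three, respectively two, smooth points.

In rows 2--9, $B$ labels the two components of the same kind. The set $A$ labels the concurrent lines in row 4, the lines in row 5, and the intersection points on the conics or on the cubic in rows 7--10. The set $J$ labels the branches at the singular point of the cubic. Every component has normalization $\mathbb P^1$ over its field of definition, and the columns $C$ and $\Sigma$ follow.

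Row 1 is clear. For the other rows we must show that $M$ is the number of labelled curves divided by $\abs{\mathrm{PGL}_3(k)}$. We use Lang's theorem: labelled configurations that form one orbit over $\bar k$, with connected stabilizer $H$, form exactly one orbit over $k$. They then contribute $1/\abs{H(k)}$.

\emph{Rows 2--6.} Each is a single orbit. In row 2, with the lines $xy=0$, the stabilizer consists of the maps $(ax:by:z+cx+dy)$. Here $(a,b)$ runs through a torus with $(q-1)\tau_B$ rational points, and $(c,d)$ through an affine plane. In row 3 only the torus remains, in row 4 only its subgroup $a=b$, and in rows 5 and 6 the stabilizer is trivial.

\emph{Row 7.} The conics form one orbit, with stabilizer $\mathrm{PGL}_2$. A line is the same as a set of one or two points on the conic. Two lines meet off the conic exactly when these sets are disjoint.

\emph{Rows 8 and 9.} Four points in general position have trivial stabilizer, and the singular members of the pencil of conics through them form the $k$-set $A^*$. In row 9, the three points and the common tangent have stabilizer $\mathbb G_m$. The pencil is $a\,xy+b\,z(x+y)$, and its singular members are the two rational ones with $ab=0$. This gives $\iota(B,\Ll-1)/(q-1)=\tau_B-1$.

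\emph{Rows 10 and 11.} Move the singular point to $(0:0:1)$ and the line to $z=0$, which leaves the stabilizer $\mathrm{GL}_2$. The cubics are then the $g_3(x,y)+zg_2(x,y)$, where $g_3$ and $g_2$ are non-zero coprime forms. The zero set of $g_2$ is $J$. That of $g_3$ is $A$ in row 10, and a double and a simple root in row 11. Each choice of disjoint zero sets gives $q-1$ cubics, and $\abs{\mathrm{GL}_2(k)}=(q-1)(q^3-q)$.
\end{proof}

\section{Irreducible quartics with three singularities} \label{sec-three}
\begin{ntn}
Put $y_d:=1/(1+p_d)$ and $z_d:=(1+p_d)/(1+p_{2d})$. For $\eps=\pm1$ put
\[
\alpha_d(\eps):=1+\tfrac12(q^d-1-\eps^d)\,y_d+\tfrac12(q^d-1+\eps^d)\,z_d,\qquad
\beta_d:=1-\tfrac12(y_d+z_d).
\]
The series $\beta_d$ begins in degree $2d$. Let $W'$ be the sum, over rows 8 and 9 of Table~\ref{tab-lib}, of
\[
\int_{\mathrm{data}}M\,\nu(A)\,E(C+\Ll-B\Ll),
\]
where $\nu(A):=\eps_AN_1(A)$ in row 8 and $\nu(A):=\eps_A$ in row 9.
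\end{ntn}

\begin{lem} \label{lem-irr}
With the products taken over the orbits of $F$ on $S$, and $d$ the length of the orbit,
\[
\Wirr=E(\Pl)\int_{\abs S=3}\eps_S\Bigl(\prod\alpha_d(\eps_S)+\eta\prod\beta_d\Bigr)-W'.
\]
\end{lem}
\begin{proof}
Let $S$ be a $k$-subset of three non-collinear points. For $s\in S$, call the other two points $s'$ and $s''$. Choose coordinates $x_s$, permuted by $F$, such that $x_s$ vanishes at $s'$ and $s''$. The elements of $L_S$ are the forms
\[
f=\Bigl(\prod_sx_s^2\Bigr)\,g(1/x),\qquad g(u)=\sum_{s}\bigl(a_su_s^2+b_su_{s'}u_{s''}\bigr),
\]
where $a$ and $b$ lie in the algebra $k[S]$ of equivariant maps $S\to\bar k$.

Since $x_s$ divides $f$ exactly when $a_s=0$, we take $a$ invertible. Then $C_f$ meets the coordinate triangle only in $S$. Off the triangle, inversion identifies $C_f$ with the conic $\Gamma=\{g=0\}$. So $C_f$ has class $\Gamma+S-Y$, where $Y$ is the finite set in which $\Gamma$ meets the triangle.

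The form $f$ is irreducible exactly when $g$ is. In that case $\Gamma$ is smooth, $\Sigma_f=S$ and $\omega(\Sigma_f)=\eps_S$. By B\'ezout's theorem, three singular points of an irreducible quartic are never collinear, and the above, applied over $\bar k$, shows that there is no fourth. Hence $\Wirr$ is the part with $g$ irreducible of
\[
\Theta:=\frac1\gamma\sum_S\ \sum_{a\in k[S]^\times}\ \sum_{b\in k[S]}\eps_S\,E(\Pl+S-Y).
\]

\emph{The terms with $g$ reducible add up to $W'$.} Under inversion, lines missing the vertices correspond to smooth conics through $S$. If $\Gamma$ is a double line, then $f$ is a double conic and $\Pl+S-Y=\Pl$. These terms cancel, because the sum of $\eps_S$ over the $k$-subsets of size $3$ of a conic is the coefficient of $t^3$ in $Z(\mathbb P^1,-t)^{-1}=(1+t)(1+qt)$. Otherwise $\Gamma$ has class $1+B\Ll$, the curve $C_f$ belongs to row 8 or 9, and $\Pl+S-Y=C_f+\Ll-B\Ll$. For a given such curve, $S$ is any $k$-subset of size $3$ of $A$, and the signs $\eps_S$ add up to $\nu(A)$.

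\emph{The sum over $b$.} For fixed $S$ and $a$, the sum of $E(S-Y)$ over $b$ is a product over the orbits of $S$. Let $s$ lie in an orbit of length $d$. On the side $u_s=0$, the set $Y$ is given by
\[
a_{s'}u_{s'}^2+b_su_{s'}u_{s''}+a_{s''}u_{s''}^2=0,\qquad b_s\in k_d .
\]
The corresponding factor of $E(S-Y)$ is $1$, $y_d$ or $z_d$, according as this equation defines a double point, two points over $k_d$, or two points conjugate over $k_d$.

The first case means $b_s^2=4a_{s'}a_{s''}$. It occurs for $1+\psi_s$ values of $b_s$, where $\psi_s$ is the quadratic character of $a_{s'}a_{s''}\in k_d$ if $q$ is odd, and $\psi_s=0$ if $q$ is even. The side has $q^d-\eps_S^d$ points over $k_d$ other than the vertices, and each is a solution for exactly one $b_s$. So the second case occurs $\frac12(q^d-\eps_S^d-1-\psi_s)$ times, and the third $\frac12(q^d+\eps_S^d-1-\psi_s)$ times. The sum over $b$ is therefore $\prod(\alpha_d(\eps_S)+\psi_s\beta_d)$.

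\emph{The sum over $S$ and $a$.} There are $\gamma/\abs{k[S]^\times}$ triangles labelled by a given $k$-set $S$, so it remains to average the last product over $a$. For even $q$ there is nothing to do. For odd $q$, let $\psi$ be the quadratic character of $k$. The product of the $\psi_s$ over the orbits in a $k$-subset $S_0\subset S$ equals $\psi(\prod_{s\in S_0}a_{s'}a_{s''})$. This is $1$ if $S_0$ is empty or all of $S$. Otherwise $S_0$ or its complement is a rational point $s$, and we get $\psi(a_{s'}a_{s''})$, a non-trivial character of $k[S]^\times$. The average is thus $\prod\alpha_d(\eps_S)+\prod\beta_d$.
\end{proof}

\section{Linear systems with at most two singular points} \label{sec-lin}
Fix a $k$-subset $S\subset\mathbb P^2$ of size $r\le2$. In the first subsection we work over $\bar k$.

\subsection{Dependent sets of points}
Let $V$ be the space of conics through $S$, of dimension $6-r$. Take the points of $S$ to be coordinate points. Then $L_S$ is spanned by the $15-3r$ quartic monomials that have degree at most $2$ in each of the $r$ corresponding variables. It follows that \emph{$L_S$ is spanned by products of two elements of $V$}.

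If $r=2$, let $\ell_S$ be the line $z=0$ through $S$. All points of $\ell_S\setminus S$ impose the same condition on $L_S$, namely that the coefficient of $x^2y^2$ vanishes. We regard them as one point $v$.

With this convention, let $P$ be a set of at most seven points outside $S$. Its \emph{defect} $\delta(P)$ is the dimension of the space of linear relations among the conditions that its points impose on $L_S$. This space is spanned by the relations on the minimal dependent subsets of $P$.

\begin{dfn}
The \emph{special curves} are the following:
\begin{itemize}
\item[(a)] the lines containing exactly one point of $S$;
\item[(b)] the lines disjoint from $S$;
\item[(c)] if $r=2$, the smooth conics through $S$;
\item[(d)] if $r=2$, the \emph{crosses}, which consist of one line of kind (a) through each point of $S$.
\end{itemize}
The point $v$ lies on all curves of kind (b) and on no other special curve. The \emph{rank} of a special curve is $3$ for kind (a) and $5$ otherwise. A curve of kind (a), (b) or (c) is \emph{overloaded} if it contains more points of $P$ than its rank. A cross is overloaded if each of its lines contains at least three points of $P$ other than the node.
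\end{dfn}

The first part of the next proof is a standard Cayley--Bacharach argument; compare \cite{LU}.

\begin{lem} \label{lem-circuit}
Every minimal dependent subset $Z$ of $P$ lies on a special curve.
\end{lem}
\begin{proof}
Up to four points, unless they are four collinear points, impose independent conditions on conics. So $V$ embeds $Z$ in a projective space. There we have a relation $\sum_{z\in Z}c_zG(z)=0$ for all quadrics $G$, with every $c_z\ne0$. In particular $\abs Z\ge4$.

We claim that $Z$ spans at most a plane. Suppose not, and let $H$ be any hyperplane of the span that contains the largest possible number $h\ge3$ of points of $Z$. Taking $G$ divisible by the equation of $H$ shows that $Z\setminus H$ is linearly dependent. It thus consists of three collinear or four coplanar points. In both cases some plane contains four points of $Z$. Hence $h=4$, $\abs Z=7$, and $Z\setminus H$ is a collinear triple. Now apply this conclusion to a hyperplane through this triple and any one point of $Z\cap H$. It shows that the other three points of $Z\cap H$ are collinear. So all four are collinear, and some plane contains five points of $Z$, a contradiction.

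The claim says that $Z\cup S$ lies on $3-r$ independent conics. If $r=0$, then $Z$ is collinear. If $r=1$, two of these conics share at least five points, so all points of $Z\cup S$ but at most one lie on a line $\ell$. An exceptional point cannot belong to $Z$, since a multiple of $\ell^2$ would separate it from the others. If $r=2$, the conic is of kind (c) or (d), or else $Z\setminus\{v\}$ lies on a line $\ell\ne\ell_S$. If $\ell$ is of kind (b), it contains $v$. If it is of kind (a), then $v\notin Z$, since the square of a cross containing $\ell$ does not vanish at $v$.
\end{proof}

\begin{lem} \label{lem-defect}
If no special curve is overloaded, then $\delta(P)=0$. Otherwise one overloaded curve $Y$ contains all the others, and $\delta(P)=\abs{P\cap Y}-\operatorname{rank}Y$.
\end{lem}
\begin{proof}
On a curve of kind (a), (b) or (c), the space $V$ cuts out, apart from base points, the complete linear system of degree $1$, $2$ or $2$. So $L_S$ cuts out the complete system of degree $2$, $4$ or $4$, and $j$ points on the curve impose $\min(j,\mathrm{rank})$ conditions.

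On the cross $xy=0$ in the chart $z=1$, the space $L_S$ restricts to the pairs of polynomials of degree at most $2$ that agree at the node. Hence the points on an overloaded cross impose five conditions. If one line of a cross has at most two points besides the node, these points enter into no relation supported on the cross. With Lemma~\ref{lem-circuit}, we conclude that every minimal dependent set lies on an overloaded curve.

An overloaded curve has at least four points of $P$ if it is of kind (a), and at least six otherwise. Consider two overloaded curves without a common component. If neither is of kind (a), they contain at least $6+6-4$ points. If just one is, they contain at least $4+6-2$. If both are, they contain at least eight points unless they form an overloaded cross. Finally, two overloaded crosses with a common line contain at least nine points. As $\abs P\le7$, the lemma follows.
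\end{proof}

\subsection{The series $T_S$}
\begin{ntn}
For $r=2$ put $\tau:=\tau_S$ and $w:=(E(\Pl-S)-1)/q$. Put also
\[
K:=\bigl(E_3(\Ll-1)+E_4(\Ll-1)\bigr)^2\ \text{ if }\eps_S=1,\qquad
K:=E_6\bigl(S\cdot(\Ll-1)\bigr)\ \text{ if }\eps_S=-1 .
\]
Up to degree $7$, this is the sum of $p_P$ over the $k$-subsets of a given rational cross that avoid $S$ and the node and have at least three points on each line.
\end{ntn}

\begin{lem} \label{lem-T}
Up to degree $7$, and with $\eps_S=\pm1$ in the last formula,
\begin{align*}
T_0&=q^{15}I(\mathbb P^2)\bigl(1+(q^2+q+1)R_5(\Pl)\bigr),\\
T_1&=q^{12}(1+p_1)I(\mathbb P^2-1)\bigl(1+(q+1)R_3(\Ll)+q^2R_5(\Pl)\bigr),\\
T_2^\pm&=q^9E(S)I(\Ll^2)(1+w)\bigl(1+qN_1(S)R_3(\Ll)+q^2(q-1)R_5(\Pl-S)\bigr)\\
&\quad+q^{10}\tau E(S)I(\Ll^2)\bigl(R_5(\Ll)+wR_4(\Ll)\bigr)
+q^4(q-1)E(S)K\bigl(q+(q+1)\tau p_1\bigr).
\end{align*}
\end{lem}
\begin{proof}
Exchanging the sums over forms and over $k$-subsets gives
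\[
T_S=q^{15-3r}E(S)\sum_Pq^{\delta(P)-\abs P}\,p_P ,
\]
where $P$ runs over the $k$-subsets disjoint from $S$. The point $v$ stands for any non-empty $k$-subset of $\ell_S\setminus S$, so it enters $p_P$ with the factor $qw$ instead of $p_1$. Only sets with $\abs P\le7$ matter. Define $\kappa(P)$ by
\begin{equation} \label{eq-split}
q^{\delta(P)}=1+\sum_Y\bigl(q^{\delta(P\cap Y)}-1\bigr)+\kappa(P),
\end{equation}
where $Y$ runs over the curves of kinds (a), (b) and (c) defined over $k$. The curve in Lemma~\ref{lem-defect} is unique and hence defined over $k$. So $\kappa(P)=0$ unless a rational cross is overloaded.

We sum the terms of \eqref{eq-split} against $q^{-\abs P}p_P$. The term $1$ gives $I(\mathbb P^2-S)$ if $r\le1$, and $I(\Ll^2)(1+w)$ if $r=2$. The term of a curve $Y$ of rank $m$ that does not contain $v$ gives the same series multiplied by $R_m(Y\setminus S)$. For a line through $v$, separating the cases $v\notin P$ and $v\in P$ gives $I(\Ll^2)(R_5(\Ll)+wR_4(\Ll))$. The numbers of rational special curves are as follows.
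\[
\begin{array}{c|cccc}
&\text{(a)}&\text{(b)}&\text{(c)}&\text{(d)}\\ \hline
r=0&0&q^2+q+1&&\\
r=1&q+1&q^2&&\\
r=2&qN_1(S)&q\tau&q^2(q-1)&q^2
\end{array}
\]
This accounts for everything except the last term of $T_2^\pm$.

Suppose then that a cross is overloaded. By Lemma~\ref{lem-defect} there are three cases.
\begin{itemize}
\item[$\star$] The cross contains $3+3$ points of $P$. Then $\kappa=q-1$. A seventh point, if present, is one of the $q\tau$ rational points of the plane off the cross.
\item[$\star$] It contains $4+3$ points other than the node. Then its lines are rational and $\kappa=q^2-q$.
\item[$\star$] It contains $3+3$ points and the node. Then $\kappa=q^2-1-N_1(S)(q-1)=(q-1)\tau$.
\end{itemize}
Each of the $q^2$ crosses therefore contributes $q^{-6}(q-1)K\bigl(1+(q\tau+\tau)p_1/q\bigr)$ to the sum over $P$, as required.
\end{proof}

\section{A smooth cubic with a line} \label{sec-ell}
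For an elliptic curve $(D,0)$ over $k$, let $\xi$ and $\bar\xi=q/\xi$ be the eigenvalues of Frobenius. Put $a:=\xi+\bar\xi$ and $h_j:=\sum_{i=0}^j\xi^i\bar\xi^{\,j-i}$, a monic polynomial of degree $j$ in $a$ over $\mathbb Z[q]$. There are no cusp forms of weight less than $12$ for $\mathrm{SL}_2(\mathbb Z)$. The Eichler--Selberg trace formula, in the form due to Birch and Ihara (see \cite{KP}), therefore gives, for every $q$,
\begin{equation} \label{eq-ES}
\int_{(D,0)}h_j=\begin{cases}q&\text{if }j=0,\\-1&\text{if }j=2,4,6,8,\\0&\text{if $j$ is odd.}\end{cases}
\end{equation}

\begin{lem} \label{lem-ell}
We have
\[
\Well=\int_{(D,0)}\int_{\abs A=3}\eps_A\,\frac{\iota(A,D)}{N_1(D)}\,E(D+\Pl-A).
\]
The coefficients of degree $n$ of the integrand are polynomials in $q$ and $a$, of degree at most $n+2$ in $a$. So \eqref{eq-ES} evaluates $\Well$ up to degree $7$.
\end{lem}
\begin{proof}
Only lines that meet the cubic in a set $A$ of three points contribute, and they have weight $\omega(A)=\eps_A$. The embedding given by the divisor $A$ identifies the groupoid of these quartics under $\mathrm{PGL}_3(k)$ with that of the curves $D$ of genus $1$ with a $k$-subset of size $3$. Such a curve has a rational point $0$, unique up to translation, and $\abs{\Aut_kD}=N_1(D)\abs{\Aut_k(D,0)}$. This proves the formula. The second statement holds because $N_j(D)=(1-\xi^j)(1-\bar\xi^{\,j})$ has degree $j$ in $a$ and is divisible by $N_1(D)$ in $\mathbb Z[q,a]$.
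\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\begin{exa} \label{exa-sym}
Put $t_1=t$ and $t_2=t_3=0$ in \eqref{eq-loc}. Then $p_d=-t^d$, so $E(X)=Z(X,t)^{-1}$, and $e_{(n,0,0)}$ is the coefficient of $t^n$ in $\Qs/E(\Pl)$. Since $E(\Ll)$ and $E(\Pl)$ become polynomials of degrees $1$ and $2$, all the $R_m(\Ll)$ and $R_m(\Pl)$ in Lemma~\ref{lem-T} vanish. In degrees $6$ and $7$ the series $T_S$ then contribute only $-q^3t^6$, from the conics, and $q^3t^6$, from the crosses, and these cancel. The terms to be subtracted, divided by $E(\Pl)$, have the following coefficients.
{\small
\[
\begin{array}{|l|l|l|}
\hline
&t^6&t^7\\ \hline
\text{rows 1--3}&0&q\\
\text{row 4}&-2q^2+6q-3&-3q^2+6q-4\\
\text{row 5}&-4q^3+21q^2-27q+9&-7q^3+24q^2-34q+18\\
\text{row 6}&3q^2-6q+3&3q^2-7q+4\\
\text{row 7}&12q^3-50q^2+67q-27&15q^3-61q^2+90q-48\\
\text{row 8}&-2q^3+10q^2-18q+10&6q^2-18q+14\\
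\text{row 9}&-3q^2+6q-3&3q-4\\
\text{row 10}&-6q^3+30q^2-55q+37&-6q^3+41q^2-79q+44\\
\text{row 11}&-3q^2+9q-6&-4q^2+10q-7\\
\Wirr&q^3-5q^2+15q-16-\eta&-6q^2+18q-13\\
\Well&-q^2+2q-7&-q^3+q^2+10q-4\\ \hline
\text{sum}&q^3-q-3-\eta&q^3+q^2\\ \hline
\end{array}
\]}
Hence $e_{(6,0,0)}=-q^3+q+3+\eta$ and $e_{(7,0,0)}=-q^3-q^2$.
\end{exa}

\end{document}
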